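\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[An exponential bound in the gap problem]{An exponential bound in the gap problem for integer-valued multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer-valued multiplicative function and let $a,b$ be non-zero integers. We prove that $f(n+a)=f(n)+b$ has $O_{a,b}(xe^{-cE_f(x)})$ solutions $n\le x$. Here $c>0$ is absolute, and $E_f(x)$ is the smaller of the sums of $1/p$ over the primes $p\le x$ with $|f(p)|\ne1$ and over those with $|f(p)|\ne p$. The bound is unconditional, uniform in $f$, and best possible apart from the value of $c$. It proves Mangerel's classification conjecture for this equation, with upper natural density in place of upper logarithmic density. The proof is elementary: from a dense set of solutions we construct ring homomorphisms $\mb F_\ell\to\mb Z/f(\ell)\mb Z$ for most primes $\ell$.
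\end{abstract}
\maketitle

\section{Introduction and Main Results}
\subsection{Motivation}
Let $f:\mb N\to\mb Z$ be multiplicative. As $n$ and $n+1$ are coprime, there is no evident reason for $f(n)$ and $f(n+1)$ to be close, and one expects the gap $|f(n+1)-f(n)|$ to be large for almost all $n$. The functions $f(n)=1$ and $f(n)=n$ are exceptions. So are many functions obtained from these by changing signs, or by changing the values on a sparse set of primes. Mangerel \cite{Gap} raised the problem of showing that there are no others.

We measure the distance from $f$ to the two exceptional families by
$$
E_f(x):=\min\Bigg\{\sum_{\substack{p\le x\\ |f(p)|\ne1}}\frac1p,\ \sum_{\substack{p\le x\\ |f(p)|\ne p}}\frac1p\Bigg\}.
$$
Our main theorem has the following consequence for gaps. We write $d$ and $\delta$ for natural and logarithmic density.

\begin{cor}\label{cor:gaps}
There is an absolute constant $c>0$ such that the following hold for every multiplicative $f:\mb N\to\mb Z$.
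\begin{enumerate}[(a)]
\item For all $x\ge2$ and $C\ge1$,
$$
|\{n\le x:0<|f(n+1)-f(n)|\le C\}|\le4C^2xe^{-cE_f(x)}.
$$
\item Suppose that $f$ takes positive values and that $d\{n:f(n)\le C\}=0$ for every $C$. Then either $\sum_{f(p)\ne p}1/p<\infty$, or
$$
\delta\{n:|f(n+1)-f(n)|\le C\}=0\quad\text{for every }C.
$$
\end{enumerate}
\end{cor}

In \cite[Cor. 1.2]{Gap}, part (b) is proved under the Extended Riemann Hypothesis (ERH) for those $f$ with $\sum_{p\mid f(p)}1/p=\infty$. The remaining $f$ are left as an open problem in \cite[Rem. 1.3]{Gap}.

\subsection{The inhomogeneous problem}
For non-zero integers $a,b,A,B$ put
$$
\mc N_{f,a,b;A,B}:=\{n\in\mb N:\ n+a\ge1,\ Af(n+a)=Bf(n)+b\},
$$
and let $\mc N_{f,a,b}:=\mc N_{f,a,b;1,1}$. The following is \cite[Conj. 1.5]{Gap}.

\begin{conj}[Mangerel]\label{conj}
Let $f:\mb N\to\mb Z$ be multiplicative, with $\sum_{|f(p)|\ne1}1/p=\infty$. If $\mc N_{f,a,b}$ has positive upper logarithmic density, then $\sum_{|f(p)|\ne p}1/p<\infty$. If $f$ is also completely multiplicative, then $f(d)\mid b$ and $(a/d)\mid(b/f(d))$ for some $d\mid a$.
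\end{conj}

The main result of \cite{Gap} (Theorem 1.6 there) confirms this when the primes with $p\mid f(p)$ have positive Dirichlet density, and under ERH when their reciprocal sum diverges. By \cite[Rem. 1.7]{Gap}, it suffices unconditionally that the reciprocal sum up to $X$ be $\gg(\log\log X)^{1/2+\e}$. No bound for the number of solutions is given there.

Two other results of Mangerel are closely related. For the homogeneous equation, \cite[Thm. 1.1]{Consec} shows that
\begin{equation}\label{eq:hom}
\sum_{|f(p)|\ne1}\frac1p=\infty\quad\Longrightarrow\quad\delta\{n:f(n+1)=f(n)\ne0\}=0
\end{equation}
for every multiplicative $f:\mb N\to\mb C$. More recently, \cite[Prop. 3.2]{Sark} bounds the logarithmically weighted concentration of $g(n+a)-g(n)$ for real additive $g$. Both rest on estimates for binary correlations of bounded multiplicative functions, in the line begun by Tao \cite{Tao}. It may be possible to reach the qualitative Conjecture \ref{conj} by applying such estimates to $\log|f|$. However, the concentration bound of \cite{Sark} uses logarithmic weights, and it saves only the square root of a sum over primes.

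\subsection{A bound at every scale}
Our main result needs neither ERH nor any assumption on $f$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $f:\mb N\to\mb Z$ be multiplicative, let $a,b,A,B$ be non-zero integers, and let $x\ge\max\{2,|a|\}$. Then
$$
|\mc N_{f,a,b;A,B}\cap[1,x]|\le2^{1+\Omega(|ab|)}\,x\,e^{-cE_f(x)}.
$$
\end{thm}

For example, if $|f(p)|\notin\{1,p\}$ on a set of primes of positive Dirichlet density, then the theorem saves a power of $\log x$. Letting $x\to\infty$ gives the following.

\begin{cor}\label{cor:conj}
Let $f:\mb N\to\mb Z$ be multiplicative, with $\sum_{|f(p)|\ne1}1/p=\infty$. Suppose that $\mc N_{f,a,b;A,B}$ has upper natural density $\eta>0$. Then:
\begin{enumerate}[(i)]
\item $\sum_{|f(p)|\ne p}1/p\ll\log(2/\eta)+\Omega(|ab|)$;
\item outside a set of natural density zero, every $n\in\mc N_{f,a,b;A,B}$ satisfies
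$$
aAf(n+a)=b(n+a)\quad\text{and}\quad aBf(n)=bn;
$$
\item if $A=B=1$ and $f$ is completely multiplicative, then $f(d)\mid b$ and $(a/d)\mid(b/f(d))$ for some $d\mid a$.
\end{enumerate}
In particular, Conjecture \ref{conj} is true.
\end{cor}

\subsection{A converse result}
The exponential dependence on $E_f(x)$ in Theorem \ref{thm:main} is correct throughout the range of that quantity.

\begin{prop}\label{prop:converse}
Let $x$ be large.
\begin{enumerate}[(a)]
\item There is an absolute $\eta_0>0$ such that, for every set $S$ of odd primes up to $x^{\eta_0}$, some completely multiplicative $f:\mb N\to\mb N$ satisfies
$$
E_f(x)=\sum_{p\in S}\frac1p\quad\text{and}\quad|\mc N_{f,1,1}\cap[1,x]|\gg xe^{-2E_f(x)}.
$$
\item There is a completely multiplicative $f:\mb N\to\mb N$, independent of $x$, with $E_f(x)=\log\log x+O(1)$ and $|\mc N_{f,1,1}\cap[1,x]|\gg xe^{-E_f(x)}$.
\end{enumerate}
\end{prop}

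\begin{rem}
We do not determine the best value of $c$. Our proof gives a very small one, and (b) shows that $c\le1$. We also do not treat complex-valued $f$, or the case $b=0$. Vanishing gaps enter Corollary \ref{cor:gaps}(b) only through \eqref{eq:hom}, which is why logarithmic density appears there. As noted in \cite{Consec}, the natural-density form of \eqref{eq:hom} is tied to Elliott's conjecture for ordinary averages. A proof of the corrected binary form of that conjecture has been announced in \cite{OAI}; we do not use it.
\end{rem}

\section*{Notation and Conventions}
The letters $p,q,\ell$ denote primes. For a set of primes $\mc Q$ we put $\mu(\mc Q):=\sum_{p\in\mc Q}1/p$. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity, and $\phi$ is Euler's function. When a quotient of integers is the argument of a function on $\mb F_\ell^\times$, it is computed in $\mb F_\ell$. All implied constants in the proofs are absolute.

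\section{Proof Ideas}
Take $A=B=1$, and suppose that a proportion $e^{-K}$ of the integers $n\le x$ are solutions. We must show that $E_f(x)\ll K$. We start from an observation in \cite[Sec. 2.1]{Gap}: if $n$ is a solution and $\ell\,\|\,n$, then
\begin{equation}\label{eq:start}
f(n+a)\equiv b\pmod{f(\ell)}.
\end{equation}
In \cite{Gap}, Hal\'asz's theorem is used to deduce from this that a power of $f$ is locally a homomorphism. The homomorphisms for different $\ell$ are then compared by Kummer theory, and this step requires $\ell\mid f(\ell)$ for many $\ell$. We keep \eqref{eq:start} and the aim of producing homomorphisms, but obtain and use them differently.

\subsubsection*{An extremal bipartite graph}
Write $n+a=up$ with $p$ in a dyadic range, and regard the solutions as edges $(u,p)$ of a bipartite graph. By \eqref{eq:start}, the edges with $up\equiv a\pmod\ell$ split into pieces according to the values of $p\bmod\ell$ and $f(p)\bmod f(\ell)$. If the first value is far from determining the second, then one piece is denser than the whole graph by a constant factor. Such a gain can be made only $O(K)$ times, which is the source of the exponential saving.

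We organise this by choosing a subgraph of maximal \emph{quality}, a device borrowed from the GCD graphs of Koukoulopoulos and Maynard \cite{KM} (see also \cite{KMY}). On that subgraph, $f(p)$ and $f(u)$ modulo $f(\ell)$ are almost functions of $p$ and $u$ modulo $\ell$, for most $\ell$.

\subsubsection*{Returning to the equation}
A second application, together with the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, gives homomorphisms $\rho_\ell$ on $\mb F_\ell^\times$ such that
$$
f(n+a)\equiv b\,\rho_\ell((n+a)/a)\pmod{f(\ell)}
$$
for most $\ell$, on a dense set of solutions in a progression. In the same way, $f(n)\equiv-b\,\sigma_\ell(-n/a)$. We now use the equation at those $n$ for which $\ell\nmid n(n+a)$. It says that
$$
\rho_\ell(t)+\sigma_\ell(1-t)=1\quad\text{for most }t\in\mb F_\ell.
$$
This forces $\rho_\ell$ to be additive, and hence $f(\ell)\mid\ell$. A pigeonhole argument then shows that the cases $|f(\ell)|=1$ and $|f(\ell)|=\ell$ cannot both be common.

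\section{Background and auxiliary results}
\subsection{Sieve estimates}
\begin{lem}\label{lem:sieve}
Let $I$ be an interval of length $X\ge2$, and let $\mc Q$ be a set of primes not exceeding $X$. Fix a class $r_q\bmod q$ for each $q\in\mc Q$, and let $w(k)$ be the number of $q\in\mc Q$ with $k\equiv r_q\pmod q$. Then for $0\le t\le1$, with $0^0:=1$,
$$
\sum_{k\in I}t^{w(k)}\ll X\exp\big(-(1-t)\mu(\mc Q)\big).
$$
\end{lem}
\begin{proof}
By Selberg's upper bound sieve \cite[Ch. 3]{MV} and the Chinese remainder theorem, the number of $k\in I$ with $w(k)=0$ is $\ll X\prod_{q\in\mc Q}(1-1/q)$. Apply this to a random subset of $\mc Q$ that contains each prime independently with probability $1-t$, and take expectations. The integer $k$ survives with probability $t^{w(k)}$, and the product has expectation $\prod_{q\in\mc Q}(1-(1-t)/q)$.
\end{proof}

\begin{lem}[Brun--Titchmarsh, {\cite[Ch. 3]{MV}}]\label{lem:BT}
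If $P\ge2$ and $1\le k\le P^{1/2}$, then each residue class modulo $k$ contains $O(P/(\phi(k)\log P))$ primes in $(P,2P]$.
\end{lem}

\subsection{Lemmas about approximate homomorphisms}
The first lemma is a form of the linearity test of \cite{BLR}.

\begin{lem}\label{lem:BLR}
Let $G,G'$ be abelian groups with $G$ finite, and let $F,\Theta:G\to G'$. Suppose that the identity $\Theta(t)=F(r)F(r/t)^{-1}$ fails for a proportion at most $\xi$ of the pairs $(r,t)\in G^2$. Then there is a homomorphism $\rho:G\to G'$ that differs from $\Theta$ on a proportion at most $14\xi$ of $G$.
\end{lem}
\begin{proof}
We may assume that $\xi<1/14$. Call $t$ good if the identity fails for at most $1/7$ of all $r$. The other $t$ form a proportion at most $7\xi<1/2$ of $G$, so every $t\in G$ is a product $t_1t_2$ of two good elements. Hence $F(r)F(r/t)^{-1}=\Theta(t_1)\Theta(t_2)$ for at least $5/7$ of all $r$. Let $\rho(t)$ be this majority value.

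Given $s,t\in G$, some $r$ satisfies all three of
$$
\rho(s)=\frac{F(r)}{F(r/s)},\qquad\rho(t)=\frac{F(r/s)}{F(r/(st))},\qquad\rho(st)=\frac{F(r)}{F(r/(st))}.
$$
Thus $\rho$ is a homomorphism. It agrees with $\Theta$ at every good $t$.
\end{proof}

\begin{lem}\label{lem:field}
Let $\ell$ be prime, let $M\ge2$, and let $\rho,\sigma:\mb F_\ell^\times\to(\mb Z/M\mb Z)^\times$ be homomorphisms. Suppose that the set
$$
\mc T:=\{t\in\mb F_\ell\setminus\{0,1\}:\rho(t)+\sigma(1-t)=1\}
$$
has more than $3\ell/4$ elements. Then $M=\ell$ and $\rho$ is the identity map.
\end{lem}
\begin{proof}
For more than $\ell/2$ values of $t$, both $t$ and $1/t$ lie in $\mc T$. For such $t$,
$$
\sigma(1-t)\sigma(-t)^{-1}=\sigma(1-1/t)=1-\rho(t)^{-1}=-\rho(t)^{-1}\sigma(1-t),
$$
so $\sigma(-t)=-\rho(t)$. The homomorphism $\sigma/\rho$ is therefore constant on more than half of $\mb F_\ell^\times$, and so it is trivial. Thus $\sigma=\rho$ and $\rho(-1)=-1$.

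Put $\rho(0):=0$. For $s\ne0$ and $t\in\mc T$, multiply $\rho(t)+\rho(1-t)=1$ by $\rho(s)$ and set $y=-st$. We find that, for each $s\in\mb F_\ell$,
$$
\rho(y+s)-\rho(y)=\rho(s)
$$
for more than $3\ell/4$ values of $y$; the case $s=0$ is trivial. Given $s,s'$, we may choose $y$ so that this identity holds for each of the pairs $(s,y)$, $(s',y+s)$ and $(s+s',y)$. Then $\rho(s+s')=\rho(s)+\rho(s')$. Since $\rho(1)=1$, we get $\rho(k)=k\bmod M$ for every integer $k$. Taking $k=\ell$ gives $M=\ell$.
\end{proof}

\section{Reduction to locally periodic functions}\label{sec:box}
\subsection{Setting up}
Fix an absolute constant $\e>0$, and put $\Lambda:=\e^{-10}$. In Sections \ref{sec:box}--\ref{sec:main} the implied constants do not depend on $\e$, and $\e$ is taken small enough in terms of them. We will deduce Theorem \ref{thm:main} from the following statement.

\begin{prop}\label{prop:K}
Let $f,a,b,A,B,x$ be as in Theorem \ref{thm:main}, and let $K\ge\max\{1,\Omega(|ab|)\}$. If $|\mc N_{f,a,b;A,B}\cap[1,x]|\ge e^{-K}x$, then $E_f(x)\le20\Lambda K$.
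\end{prop}

We assume its hypotheses from now on, and set
$$
T:=e^{\Lambda K},\qquad z:=x^{1/T^{15}}.
$$
If $z<T$ then $\log x\le T^{16}$, and the proposition follows from Mertens' theorem. So we suppose that $z\ge T$. Mertens' theorem then gives
\begin{equation}\label{eq:outside}
\mu(\{p\le x:p\notin(T,z]\})\le16\Lambda K.
\end{equation}

Let $\mc N_0$ be the set of $n\in\mc N_{f,a,b;A,B}\cap[1,x]$ such that neither $n$ nor $n+a$ is divisible by the square of a prime exceeding $T$, and such that
\begin{equation}\label{eq:fewdiv}
\sum_{\ell\mid n+a,\ \ell>T}\frac1\ell\le1.
\end{equation}
Since $1\le n+a\le2x$, these conditions remove $\ll x\sum_{p>T}p^{-2}\ll x/T$ integers. Hence $|\mc N_0|\ge e^{-K}x/2$.

\begin{dfn}
An \emph{admissible family} is a set of primes $\mc L\subseteq(T,z]$ with $\mu(\mc L)\ge\Lambda K$, together with integers $M_\ell\ge2$ for $\ell\in\mc L$, such that
$$
\ell\nmid a,\qquad M_\ell\mid f(\ell),\qquad(M_\ell,b)=1.
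$$
\end{dfn}

In this section and the next we fix an admissible family, and write $R_\ell:=\mb Z/M_\ell\mb Z$. Probabilities and expectations in $\ell$ refer to the measure on $\mc L$ that gives $\ell$ the weight $1/(\ell\mu(\mc L))$.

To treat $n$ and $n+a$ together, put
$$
\mc A_a:=\mc N_0+a,\quad\kappa_a:=Ab^{-1};\qquad\mc A_{-a}:=\mc N_0,\quad\kappa_{-a}:=-Bb^{-1},
$$
where the $\kappa_h$ are viewed in $R_\ell$. Let $h\in\{a,-a\}$ and $N\in\mc A_h$. If $\ell\in\mc L$ divides $N-h$, then $\ell\,\|\,N-h$, so $M_\ell\mid f(N-h)$. The equation therefore gives
\begin{equation}\label{eq:fibre}
N\equiv h\pmod\ell\quad\Longrightarrow\quad\kappa_hf(N)=1\text{ in }R_\ell.
\end{equation}

We will pass several times to a dense subset of a progression. The next definition keeps track of the losses.

\begin{dfn}
For $1\le j\le4$ let $H_j:=\e^{-2j}K$. A set of integers $\mc S\subseteq[1,2x]$ has \emph{level $j$} if it lies in one residue class to a modulus $D$ such that every prime factor of $D$ exceeds $T$, and
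$$
D\le z^{T^{3j}},\qquad\omega(D)\le H_j,\qquad|\mc S|\ge e^{-H_j}x/D.
$$
\end{dfn}

As $H_4=\e^2\log T$, any quantity of the form $e^{O(H_j)}$ is at most $T^{1/4}$.

\subsection{Distribution in residue classes}
For a random integer $X$ put
$$
\Delta_\ell(X):=\ell\sum_{r\bmod\ell}\mb P(X\equiv r\bmod\ell)^2-1.
$$
We call $X$ \emph{well distributed} if $\Delta_\ell(X)\le\e$ with probability at least $1-\e$ in $\ell$. A finite set is well distributed if a uniformly random element of it is.

Let $\|X\|_\ell$ be the total variation distance between $X\bmod\ell$ and the uniform distribution. The Cauchy--Schwarz inequality gives $\|X\|_\ell\le\frac12\Delta_\ell(X)^{1/2}$, so for well distributed $X$ we have
\begin{equation}\label{eq:TV}
\mb E_\ell\|X\|_\ell\le\sqrt\e.
\end{equation}

\begin{lem}\label{lem:wd}
Let $\omega(D)\le T^{1/4}$. Suppose that $\mb P(X\equiv r\bmod d)\le T^{1/4}/d$ for every $r$, and for every product $d$ of at most $T$ distinct primes of $\mc L$ not dividing $D$. Then $X$ is well distributed. In particular, every set of level $j\le4$ is well distributed.
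\end{lem}
\begin{proof}
For such a $d$, the function $r\mapsto d\,\mb P(X\equiv r\bmod d)$ on $\mb Z/d\mb Z$ has mean $1$ and takes values in $[0,T^{1/4}]$. Its mean square is therefore at most $T^{1/4}$. For $\ell\mid d$, its projection onto the mean-zero functions of $r\bmod\ell$ has mean square $\Delta_\ell(X)$. These projections are mutually orthogonal, so
$$
\sum_{\ell\mid d}\Delta_\ell(X)\le T^{1/4}.
$$
It follows that at most $T^{1/4}/\e$ primes $\ell\in\mc L$ with $\ell\nmid D$ have $\Delta_\ell(X)>\e$. Including the divisors of $D$, there are at most $T$ exceptional primes, each larger than $T$. Their probability is at most $1/\mu(\mc L)\le\e$.

If $X$ is uniform on a set of level $j$ with modulus $D$, then $Dd\le x$, and so $\mb P(X\equiv r\bmod d)\le3e^{H_j}/d$.
\end{proof}

\subsection{The extremal argument}
\begin{prop}\label{prop:box}
Let $h\in\{a,-a\}$, and let $\mc S\subseteq\mc A_h$ have level $j\le3$. Then there are maps $F_\ell:\mb F_\ell^\times\to R_\ell^\times$ for $\ell\in\mc L$, a non-empty finite set $\mc V^*$ of primes exceeding $z$, and sets $\mc S_p\subseteq\mc S$ for $p\in\mc V^*$, such that:
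\begin{enumerate}[(i)]
\item $\mc V^*$ is well distributed;
\item every subset of $\mc S_p$ with at least $|\mc S_p|/2$ elements has level $j+1$;
\item for each $p\in\mc V^*$ and each $N\in\mc S_p$, with probability $1-O(\sqrt\e)$ in $\ell$,
$$
\ell\nmid N\quad\text{and}\quad\kappa_hf(N)=F_\ell(p)F_\ell(ph/N)^{-1}\text{ in }R_\ell.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the modulus attached to $\mc S$, and write $H:=H_j$.

\medskip\noindent\underline{Step 1: Constructing a bipartite graph.}
Put $Y:=z^{T^{3j+1}}$. The primes in $(Y,Y^T]$ exceed $D$, and their reciprocal sum is $\log T+O(1)$. Apply Lemma \ref{lem:sieve} with $t=0$ in the progression containing $\mc S$. It shows that $O(x/(DT))$ elements of $\mc S$ have no prime factor in $(Y,Y^T]$. This is at most half of $\mc S$.

Cover $(Y,Y^T]$ by the intervals $(P,2P]$ with $P=2^iY<Y^T$, $i\ge0$. These satisfy $\sum_P1/\log P\ll\log T\le e^H$. By the pigeonhole principle there are such a $P$ and a reduced class $p_0\bmod D$ for which
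$$
\mc G:=\{(u,p):\ up\in\mc S,\ P<p\le2P,\ p\equiv p_0\bmod D\}
$$
satisfies
\begin{equation}\label{eq:G}
|\mc G|\gg e^{-2H}\frac{UV}{D^2},\qquad\text{where }U:=\frac xP,\quad V:=\frac P{\log P}.
\end{equation}
We call the elements of $\mc G$ edges. The integers $u$ that occur lie in $[1,2U]$ and in one class modulo $D$. Since $p>T$, every edge has $p\nmid u$, and so $f(up)=f(u)f(p)$.

Let $k$ be the product of $D$ and at most $2T$ primes of $\mc L$. Then $k\le\min\{U,P^{1/2}\}$. Also $\phi(k)\gg k$, because $k$ has at most $3T$ prime factors and all of them exceed $T$. By Lemma \ref{lem:BT}, each class modulo $k$ contains
\begin{equation}\label{eq:class}
O(U/k)\text{ integers in }[1,2U]\quad\text{and}\quad O(V/k)\text{ primes in }(P,2P].
\end{equation}

\medskip\noindent\underline{Step 2: A box of maximal quality.}
A \emph{box} is a triple $(m,\mc U,\mc V)$, where
\begin{itemize}
\item $m$ is a product of at most $T$ distinct primes of $\mc L$, none dividing $D$;
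\item $\mc U$ is a non-empty set of integers in $[1,2U]$, all congruent modulo $Dm$;
\item $\mc V$ is a non-empty set of primes in $(P,2P]$, all congruent modulo $Dm$.
\end{itemize}
Write $\mc G(\mc U,\mc V):=\mc G\cap(\mc U\times\mc V)$, and attach to the box the numbers
$$
\alpha:=\frac{Dm|\mc U|}U,\qquad\beta:=\frac{Dm|\mc V|}V,\qquad\theta:=\frac{|\mc G(\mc U,\mc V)|}{|\mc U||\mc V|}.
$$
We have $\theta\le1$, and $\alpha,\beta\ll1$ by \eqref{eq:class}. The \emph{quality} of the box is
$$
Q:=e^{-\e\omega(m)}\theta(\alpha\beta)^{1/3}=e^{-\e\omega(m)}\frac{(Dm)^{2/3}}{(UV)^{1/3}}\cdot\frac{|\mc G(\mc U,\mc V)|}{(|\mc U||\mc V|)^{2/3}}.
$$
There is a box with $m=1$ that contains every edge, and by \eqref{eq:G} it has $Q\gg\theta\alpha\beta\gg e^{-2H}$.

From now on let $(m,\mc U,\mc V)$ be a box of maximal quality. Then
\begin{equation}\label{eq:params}
\omega(m)\ll H/\e,\qquad\theta\gg e^{-2H},\qquad\alpha,\beta\gg e^{-6H}.
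\end{equation}
By \eqref{eq:class}, \eqref{eq:params} and Lemma \ref{lem:wd} with modulus $Dm$, both $\mc U$ and $\mc V$ are well distributed.

Let $\mc U'\subseteq\mc U$ and $\mc V'\subseteq\mc V$ contain proportions $\alpha'$ and $\beta'$ of these sets. Comparing with the box $(m,\mc U',\mc V')$ gives
\begin{equation}\label{eq:M1}
|\mc G(\mc U',\mc V')|\le(\alpha'\beta')^{2/3}|\mc G(\mc U,\mc V)|.
\end{equation}
Suppose in addition that $\ell\in\mc L$ does not divide $Dm$, and that each of $\mc U',\mc V'$ lies in one class modulo $\ell$. Since $\omega(m)+1\le T$, we may compare with $(m\ell,\mc U',\mc V')$ to get
\begin{equation}\label{eq:M2}
|\mc G(\mc U',\mc V')|\le e^\e\ell^{-2/3}(\alpha'\beta')^{2/3}|\mc G(\mc U,\mc V)|.
\end{equation}
Both bounds are trivial if $\mc U'$ or $\mc V'$ is empty.

\medskip\noindent\underline{Step 3: Many edges satisfy $up\equiv h\pmod\ell$.}
This step plays the part that Elliott's dual of the Tur\'an--Kubilius inequality plays in \cite[Lem. 5.1]{Gap}. Let $(u,p)$ be uniformly random in $\mc G(\mc U,\mc V)$. Let $\mc L'$ be the set of $\ell\in\mc L$ with $\ell\nmid Dm$ and
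$$
\mb P(up\equiv h\bmod\ell)<(1-\e)/\ell.
$$
Let $w(u,p)$ count the $\ell\in\mc L'$ with $up\equiv h\pmod\ell$. Then $\mb Ew\le(1-\e)\mu(\mc L')$, so by Jensen's inequality
$$
\mb E(1-\e)^w\ge(1-\e)^{(1-\e)\mu(\mc L')}\ge\exp\big(-(\e-\e^2/2)\mu(\mc L')\big).
$$
For an upper bound, fix $p\in\mc V$ and apply Lemma \ref{lem:sieve} as $u$ runs over the whole class modulo $Dm$ in $[1,2U]$. This is permitted, since $U/(Dm)\ge z$ and no prime of $\mc L'$ divides $Dmp$. We obtain
$$
\mb E(1-\e)^w\ll\frac{|\mc V|\,U/(Dm)}{\theta|\mc U||\mc V|}\,e^{-\e\mu(\mc L')}=\frac{e^{-\e\mu(\mc L')}}{\theta\alpha}\ll e^{8H-\e\mu(\mc L')}.
$$
Hence $\mu(\mc L')\ll H/\e^2\le\e^2\Lambda K$.

Call $\ell\in\mc L$ \emph{good} if $\ell\nmid Dm$, if $\ell\notin\mc L'$, and if $\Delta_\ell\le\e$ for the uniform distributions on both $\mc U$ and $\mc V$. We have shown that $\ell$ is good with probability $1-O(\e)$.

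\medskip\noindent\underline{Step 4: Constructing $F_\ell$.}
Fix a good $\ell$. For $r\in\mb F_\ell^\times$ and $v\in R_\ell^\times$ put
\begin{align*}
\mc U_{r,v}&:=\{u\in\mc U:\ ur=h\text{ in }\mb F_\ell,\ \kappa_hf(u)v=1\text{ in }R_\ell\},\\
\mc V_{r,v}&:=\{p\in\mc V:\ p=r\text{ in }\mb F_\ell,\ f(p)=v\text{ in }R_\ell\}.
\end{align*}
The sets $\mc U_{r,v}$ are pairwise disjoint, as are the sets $\mc V_{r,v}$. Let $\alpha_{r,v}$ and $\beta_{r,v}$ be their proportions in $\mc U$ and $\mc V$.

By \eqref{eq:fibre}, an edge of the box with $up\equiv h\pmod\ell$ has $\kappa_hf(u)f(p)=1$ in $R_\ell$. It therefore lies in some $\mc U_{r,v}\times\mc V_{r,v}$. Since $\ell\notin\mc L'$, \eqref{eq:M2} gives
\begin{equation}\label{eq:split}
1-\e\le\ell\,\mb P(up\equiv h\bmod\ell)\le e^\e\ell^{1/3}\sum_{r,v}(\alpha_{r,v}\beta_{r,v})^{2/3}.
\end{equation}
Put $\alpha_r:=\sum_v\alpha_{r,v}$ and $\beta_r:=\sum_v\beta_{r,v}$. As $\ell$ is good, $\sum_r\alpha_r^2$ and $\sum_r\beta_r^2$ are at most $(1+\e)/\ell$. Let $F_\ell(r)$ be a value of $v$ that maximises $(\alpha_{r,v}\beta_{r,v})^{1/2}$, and let $\gamma_r$ be the maximum. The Cauchy--Schwarz inequality in $v$, followed by H\"older's inequality in $r$ with exponents $3,4,4,6$, gives
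\begin{align*}
\sum_{r,v}(\alpha_{r,v}\beta_{r,v})^{2/3}&\le\sum_r\gamma_r^{1/3}\alpha_r^{1/2}\beta_r^{1/2}\\
&\le\Big(\sum_r\gamma_r\Big)^{1/3}\Big(\frac{1+\e}\ell\Big)^{1/2}\ell^{1/6}.
\end{align*}
With \eqref{eq:split}, this yields $\sum_r\gamma_r\ge1-O(\e)$. By the Cauchy--Schwarz inequality again,
$$
\Big(\sum_r\alpha_{r,F_\ell(r)}\Big)\Big(\sum_r\beta_{r,F_\ell(r)}\Big)\ge1-O(\e),
$$
and each factor is at most $1$.

Thus all but a proportion $O(\e)$ of the $u\in\mc U$ satisfy $\ell\nmid u$ and $\kappa_hf(u)=F_\ell(h/u)^{-1}$. Likewise, all but a proportion $O(\e)$ of the $p\in\mc V$ satisfy $f(p)=F_\ell(p)$. By \eqref{eq:M1}, the exceptional vertices meet a proportion $O(\e^{2/3})$ of the edges of the box. Every other edge satisfies
\begin{equation}\label{eq:edge}
\ell\nmid up\quad\text{and}\quad\kappa_hf(up)=F_\ell(p)F_\ell(h/u)^{-1}\text{ in }R_\ell.
\end{equation}

\medskip\noindent\underline{Step 5: Concluding the proof.}
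Choose $F_\ell$ arbitrarily when $\ell$ is not good. For a random edge of the box and an independent $\ell$, \eqref{eq:edge} fails with probability $O(\sqrt\e)$. By Markov's inequality there is a set $\mc G'\subseteq\mc G(\mc U,\mc V)$, containing at least half of these edges, such that each edge of $\mc G'$ satisfies \eqref{eq:edge} with probability $1-O(\sqrt\e)$ in $\ell$.

Let $\mc V^*$ be the set of $p$ that lie on at least $\theta|\mc U|/4$ edges of $\mc G'$, and put $\mc S_p:=\{up:(u,p)\in\mc G'\}$. Then (iii) holds. We have $|\mc V^*|\ge\theta|\mc V|/4$, so (i) follows from \eqref{eq:class}, \eqref{eq:params} and Lemma \ref{lem:wd}. Finally, $\mc S_p$ lies in one class modulo $Dmp$. Every prime factor of $Dmp$ exceeds $T$, and
$$
Dmp\le z^{T^{3j+3}},\qquad\omega(Dmp)\ll\frac H\e,\qquad|\mc S_p|\ge\frac{\theta\alpha U}{4Dm}\gg e^{-8H}\frac x{Dmp}.
$$
As $H_{j+1}=H/\e^2$, this gives (ii).
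\end{proof}

\section{Local homomorphisms}
We first replace the maps $F_\ell$ by homomorphisms.

\begin{prop}\label{prop:homs}
Let $h\in\{a,-a\}$, and let $\mc S\subseteq\mc A_h$ have level $j\le2$. Then there are homomorphisms $\rho_\ell:\mb F_\ell^\times\to R_\ell^\times$ and a set $\mc S^\sharp\subseteq\mc S$ of level $j+1$ with the following property. For each $N\in\mc S^\sharp$, with probability $1-O(\sqrt\e)$ in $\ell$,
$$
\ell\nmid N\quad\text{and}\quad\kappa_hf(N)=\rho_\ell(N/h)\text{ in }R_\ell.
$$
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:box} to $\mc S$, fix $p_1\in\mc V^*$, and put
$$
\Theta_\ell(t):=F_\ell(p_1)F_\ell(p_1/t)^{-1}\qquad(t\in\mb F_\ell^\times).
$$
For each $N\in\mc S_{p_1}$, with probability $1-O(\sqrt\e)$ in $\ell$,
\begin{equation}\label{eq:Theta}
\ell\nmid N\quad\text{and}\quad\kappa_hf(N)=\Theta_\ell(N/h).
\end{equation}

The set $\mc S_{p_1}$ has level $j+1\le3$, so we may apply Proposition \ref{prop:box} to it. Call the resulting objects $F'_\ell$, $\mc V'$ and $\mc S'_p$. Choose $p$ uniformly from $\mc V'$, then $N$ uniformly from $\mc S'_p$, and choose $\ell$ independently. By \eqref{eq:Theta} and Proposition \ref{prop:box}(iii), with probability $1-O(\sqrt\e)$ the pair $(r,t)=(p,N/h)\in\mb F_\ell^2$ satisfies
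\begin{equation}\label{eq:test}
rt\ne0\quad\text{and}\quad\Theta_\ell(t)=F'_\ell(r)F'_\ell(r/t)^{-1}.
\end{equation}
The set $\mc V'$ is well distributed, and by Lemma \ref{lem:wd} so is every $\mc S'_p$. By \eqref{eq:TV}, the total variation distance from the law of $(r,t)$ to the uniform law on $\mb F_\ell^2$ is at most $2\sqrt\e$ on average over $\ell$. So if $\xi_\ell$ is the proportion of $\mb F_\ell^2$ on which \eqref{eq:test} fails, then $\mb E_\ell\xi_\ell\ll\sqrt\e$.

Lemma \ref{lem:BLR} now gives homomorphisms $\rho_\ell$ that agree with $\Theta_\ell$ outside a proportion $O(\xi_\ell)$ of $\mb F_\ell^\times$. As $\mc S_{p_1}$ is well distributed, a uniformly random $N\in\mc S_{p_1}$ and an independent $\ell$ satisfy both \eqref{eq:Theta} and $\Theta_\ell(N/h)=\rho_\ell(N/h)$ with probability $1-O(\sqrt\e)$. By Markov's inequality, at least half of the $N\in\mc S_{p_1}$ have the required property. They form a set of level $j+1$, by Proposition \ref{prop:box}(ii).
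\end{proof}

Next we use the equation to identify these homomorphisms.

\begin{prop}\label{prop:identity}
Let $\mc N_1\subseteq\mc N_0$ satisfy $|\mc N_1|\ge e^{-K}x/4$. Then there is an $n\in\mc N_1$ such that, with probability at least $9/10$ in $\ell$,
\begin{equation}\label{eq:identity}
M_\ell=\ell\quad\text{and}\quad aAf(n+a)\equiv b(n+a)\pmod\ell.
\end{equation}
\end{prop}
\begin{proof}
The set $\mc N_1+a$ has level $1$, with $D=1$. Proposition \ref{prop:homs} with $h=a$ gives homomorphisms $\rho_\ell$ and a subset $\mc N_2+a$ of level $2$. Then $\mc N_2\subseteq\mc A_{-a}$ also has level $2$. Proposition \ref{prop:homs} with $h=-a$ gives homomorphisms $\sigma_\ell$ and a set $\mc N_3\subseteq\mc N_2$ of level $3$.

Let $n\in\mc N_3$, and put $t:=(n+a)/a\in\mb F_\ell$, so that $1-t=n/(-a)$. With probability $1-O(\sqrt\e)$ in $\ell$ we have $t\notin\{0,1\}$ and
\begin{equation}\label{eq:both}
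Ab^{-1}f(n+a)=\rho_\ell(t),\qquad-Bb^{-1}f(n)=\sigma_\ell(1-t)\qquad\text{in }R_\ell.
\end{equation}
Since $Af(n+a)-Bf(n)=b$, it follows that $t$ lies in
$$
\mc T_\ell:=\{t\in\mb F_\ell\setminus\{0,1\}:\rho_\ell(t)+\sigma_\ell(1-t)=1\}.
$$
The set $\mc N_3$ is well distributed, so averaging over $n\in\mc N_3$ and using \eqref{eq:TV} gives $\mb E_\ell(1-|\mc T_\ell|/\ell)\ll\sqrt\e$. Hence $|\mc T_\ell|>3\ell/4$ with probability $1-O(\sqrt\e)$. For these $\ell$, Lemma \ref{lem:field} shows that $M_\ell=\ell$ and that $\rho_\ell$ is the identity. By the first equation in \eqref{eq:both}, any $n\in\mc N_3$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We begin with a quantitative form of \cite[Lem. 5.2]{Gap}.

\begin{lem}\label{lem:coprime}
Let $\mc B$ be the set of primes $\ell\in(T,z]$ such that $\ell\mid a$ or $(f(\ell),b)>1$. Then $\mu(\mc B)\ll K$.
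\end{lem}
\begin{proof}
The divisors of $a$ contribute at most $K/T$. Partition the set $\mc B'$ of the other primes of $\mc B$ into sets $\mc B_q$, for $q\mid b$, in such a way that $q\mid f(\ell)$ for $\ell\in\mc B_q$.

Let $n\in\mc N_0$ and $q^\nu\,\|\,b$. The integers $f(n)$ and $f(n+a)$ cannot both be divisible by $q^{\nu+1}$. So there is an $a_q\in\{0,a\}$ such that $n+a_q$ has at most $\nu$ prime factors in $\mc B_q$. Thus, for one of at most $2^K$ choices of $(a_q)_{q\mid b}$,
$$
\sum_{q\mid b}|\{\ell\in\mc B_q:\ell\mid n+a_q\}|\le\Omega(|b|)\le K.
$$
Lemma \ref{lem:sieve} with $t=1/2$ gives $e^{-K}x/2\le|\mc N_0|\ll4^Kxe^{-\mu(\mc B')/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Divide the primes of $(T,z]\setminus\mc B$ into the set $\mc L_1$ on which $|f(\ell)|=1$, the set $\mc L_2$ on which $|f(\ell)|=\ell$, and the set $\mc L_0$ of all others.

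For $\ell\in\mc L_0$ put $M_\ell:=|f(\ell)|$ if $f(\ell)\ne0$. If $f(\ell)=0$ then $|b|=1$, since $\ell\notin\mc B$, and we put $M_\ell:=2$. In both cases $M_\ell\ne\ell$. If $\mu(\mc L_0)\ge\Lambda K$ then this family is admissible, which contradicts Proposition \ref{prop:identity}. So $\mu(\mc L_0)<\Lambda K$. With \eqref{eq:outside} and Lemma \ref{lem:coprime}, we obtain
\begin{equation}\label{eq:rest}
\mu(\{p\le x:p\notin\mc L_1\cup\mc L_2\})\le18\Lambda K.
\end{equation}
It now suffices to show that $\min\{\mu(\mc L_1),\mu(\mc L_2)\}<\Lambda K$. Suppose that this fails.

The set $\mc L_2$ with $M_\ell=\ell$ is then an admissible family. Call $n\in\mc N_0$ \emph{regular} if \eqref{eq:identity} holds with probability at least $9/10$ in $\ell\in\mc L_2$. By Proposition \ref{prop:identity}, fewer than $e^{-K}x/4$ elements of $\mc N_0$ fail to be regular. So at least $e^{-K}x/4$ are regular.

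Let $y$ be least such that $\mu(\mc L_1\cap[1,y])\ge\Lambda K$. By Mertens' theorem and \eqref{eq:rest},
\begin{equation}\label{eq:y}
\log\log y\le19\Lambda K+\mu(\mc L_2)+O(1)\le21\mu(\mc L_2).
\end{equation}
By Lemma \ref{lem:sieve}, only $O(x/T)$ integers $n\le x$ are such that $n+a$ has no prime factor in $\mc L_1\cap[1,y]$. Hence more than $2x/T$ regular $n$ can be written as $n+a=up$ with $p\in\mc L_1\cap[1,y]$. Here $1\le u\le2x/T$, so two of them have the same $u$. Write them as $up-a$ and $up'-a$, where $p\ne p'$.

We have $|f(up)|=|f(u)|=|f(up')|$. So with probability at least $4/5$ in $\ell\in\mc L_2$,
$$
(bup)^2\equiv(aAf(u))^2\equiv(bup')^2\pmod\ell,
$$
and then $\ell$ divides $u$ or $k:=|p^2-p'^2|$. The divisors of $u$ contribute at most $1$ to $\mu(\mc L_2)$, by \eqref{eq:fewdiv}. Since $1\le k\le y^2$, we have $\sum_{\ell\mid k}1/\ell\le\log(k/\phi(k))\le\log\log\log y+O(1)$. Using \eqref{eq:y}, we conclude that
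$$
\tfrac45\mu(\mc L_2)\le\log\mu(\mc L_2)+O(1).
$$
This is impossible, because $\mu(\mc L_2)\ge\e^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta:=|\mc N_{f,a,b;A,B}\cap[1,x]|/x$, which we may assume is positive. Apply Proposition \ref{prop:K} with $K:=1+\Omega(|ab|)+\log(1/\eta)$. Rearranging its conclusion and using $\eta\le1$ gives
$$
\eta\le\eta^{1/2}\le\exp\Big(\frac{1+\Omega(|ab|)}2-\frac{E_f(x)}{40\Lambda}\Big).
$$
Since $e^{1/2}<2$, the theorem holds with $c=1/(40\Lambda)$.
\end{proof}

\section{Gaps and the proofs of Corollaries \ref{cor:gaps} and \ref{cor:conj}}
Let $S$ be a set of prime powers whose reciprocals have a convergent sum. Write $n_S$ for the product of the $p^\nu\in S$ with $p^\nu\,\|\,n$. The possible values $s$ of $n_S$ satisfy $\sum_s1/s\le\prod_{p^\nu\in S}(1+p^{-\nu})<\infty$. Since $n_S\mid n$, it follows that
\begin{equation}\label{eq:tail}
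\limsup_{x\to\infty}\frac1x|\{n\le x:n_S>Z\}|\le\sum_{s>Z}\frac1s\longrightarrow0\qquad(Z\to\infty).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Theorem \ref{thm:main}, there are arbitrarily large $x$ with $cE_f(x)\le\log(4/\eta)+\Omega(|ab|)$. The first sum in the definition of $E_f(x)$ tends to infinity, so the second obeys this bound. This proves (i).

For (ii) and (iii) we argue as at the end of the proof of \cite[Prop. 6.4]{Gap}. Let $S$ consist of the $p^\nu$ with $\nu\ge2$ or $|f(p)|\ne p$. Then $f(n)=\pm nf(n_S)/n_S$. Fix $Z$, and let $n$ be a solution with $n_S\le Z$ and $(n+a)_S\le Z$. Then
$$
Af(n+a)=c_1(n+a),\qquad Bf(n)=c_2n,
$$
where $(c_1,c_2)$ lies in a finite set that does not depend on $n$. The equation becomes $(c_1-c_2)n=b-ac_1$. This has at most one solution $n$ unless $c_1=c_2=b/a$. Letting $Z\to\infty$ and using \eqref{eq:tail} proves (ii).

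For (iii), take an $n$ satisfying the identities in (ii). Put $d:=(n,a)$, $n=dn'$ and $a=da'$. Complete multiplicativity gives
$$
a'f(d)f(n')=bn',\qquad a'f(d)f(n'+a')=b(n'+a').
$$
As $n'$ and $n'+a'$ are coprime, $a'f(d)\mid b$, which is (iii). Conjecture \ref{conj} follows because upper natural density is at least upper logarithmic density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
For (a), sum the bound of Theorem \ref{thm:main} over $0<|b|\le C$ with $a=A=B=1$, using $2^{\Omega(|b|)}\le C$.

For (b), suppose first that $\sum_{f(p)\ne1}1/p<\infty$. Let $S$ consist of the $p^\nu$ with $\nu\ge2$ or $f(p)\ne1$. Then $f(n)=f(n_S)$ is bounded on a set of positive lower density by \eqref{eq:tail}, contrary to hypothesis. So this sum diverges. If $\sum_{f(p)\ne p}1/p$ also diverges, then $E_f(x)\to\infty$. By (a), the $n$ with $0<|f(n+1)-f(n)|\le C$ then have natural density zero. By \eqref{eq:hom}, those with $f(n+1)=f(n)$ have logarithmic density zero.
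\end{proof}

\section{Proof of Proposition \ref{prop:converse}}
For (a), put $f(p):=p^2$ for $p\in S$ and $f(p):=p$ otherwise. Then $E_f(x)=\mu(S)$, and $n\in\mc N_{f,1,1}$ whenever $n(n+1)$ has no prime factor in $S$. If $\eta_0$ is small enough, the fundamental lemma of the sieve \cite[Thm. 2.5]{HR} shows that the number of such $n\le x$ is
$$
\gg x\prod_{p\in S}\Big(1-\frac2p\Big)\gg xe^{-2\mu(S)}.
$$

For (b), define $f$ recursively by $f(2):=3$ and $f(p):=f(p-1)+1$ for odd $p$. By induction, $f(n)>n$ for all $n\ge2$, so $E_f(x)=\log\log x+O(1)$. Moreover, $p-1\in\mc N_{f,1,1}$ for every odd prime $p$. This gives $\gg x/\log x\gg xe^{-E_f(x)}$ solutions up to $x$. \qed

\end{document}
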